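# Threshold counting in fixed dimension is hard, already for three coins

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-Frobenius number of a set of coins is the largest amount that can be paid in fewer than $k$ ways. We show that computing it is NP-hard for three coins, with $k$ written in binary. Nguyen and Pak conjectured hardness for some fixed number of coins, and three is the least number possible. The proof is a polynomial-time procedure that makes the number of representations by three coins follow any prescribed integer combination of floor functions. The procedure also shows that it is NP-complete to decide whether a triangle has a translate with at most $k$ integer points, a problem conjectured to have intermediate complexity. It further shows that Presburger sentences with $\ell+2$ threshold counting quantifiers $\exists^{\ge k}y$ and a fixed number of inequalities are complete for level $\ell$ of the counting hierarchy. In the opposite direction, we extend Kannan's polynomial-time algorithm for $\forall\exists$ sentences of fixed size to thresholds written in unary.

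## 1 Introduction

Linear problems over the integers tend to become tractable once the number of variables is fixed. In that setting, Lenstra's algorithm [13] decides in polynomial time whether a polytope contains an integer point, and Barvinok's algorithm [2] counts these points. Kannan [10] went one quantifier further. He decided, in polynomial time, sentences of the form

$$\forall x\in X\cap\mathbb Z^n\ \ \exists y\in\mathbb Z^d:\ Ay\le\beta(x), \tag{1}$$

where $X$ is a polytope and $\beta$ is an affine map. The best-known application of his method is to the Frobenius problem with a fixed number of coins [11].

The *threshold counting quantifier* $\exists^{\ge k}y$ asks for at least $k$ witnesses, with $k$ in binary. Chistikov, Haase and Mansutti [5] proved that Presburger arithmetic keeps its triply exponential quantifier elimination when this quantifier is added. Habermehl and Kuske [9] then translated the quantifier into first-order logic in polynomial time, even when it binds a tuple. In the full theory, thresholds therefore cost nothing. The translation, however, adds about $\log k$ quantifier alternations, so it says nothing about the fragments that can be decided efficiently.

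We study what happens when $\exists$ is replaced by $\exists^{\ge k}$ in (1). Nguyen and Pak [15] proved hardness for $d=6$, using polytopes with 60 vertices. They left open the plane, simplices and the Frobenius problem. **Our main result is that hardness occurs in the smallest case possible: a triangle in the plane, or a single equation in three non-negative unknowns.** We also show that the binary encoding of $k$ is needed for this.

**The $k$-Frobenius problem.** Given coins $a_1,\dots,a_n$, this problem asks for the largest integer with fewer than $k$ representations as a non-negative integer combination of the coins. Beck and Robins [4] gave a closed formula for two coins. Aliev, De Loera and Louveaux [1] gave a polynomial-time algorithm for each fixed $n$ and $k$. Nguyen and Pak [15, Section 6] conjectured that, with $k$ in the input, the problem is NP-hard for some fixed $n$.

We prove the conjecture for $n=3$. More precisely, for every fixed $n\ge3$, computing the $k$-Frobenius number is $\mathrm{FP}^{\mathrm{NP}}$-complete, and counting the amounts with fewer than $k$ representations is #P-complete (Theorem 9). For $k$ in unary and any fixed $n$, we solve both problems in polynomial time (Theorem 12).

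**Translates of a triangle.** Eisenbrand and Hähnle [7] showed that minimising the number of integer points in a translated polygon is NP-hard if the number of edges is unbounded. For a bounded number of vertices, the smallest dimension known to be hard was six [15]. Nguyen and Pak conjectured hardness in dimension three, and for simplices of some fixed dimension, under translation as well as under dilation. They also conjectured that the planar translation problem has complexity intermediate between P and NP-complete.

We show that the problem is NP-complete for triangles (Theorem 10). Our results confirm the hardness conjectures and refute the planar one.

**The quantifier $\exists^{\ge k}y$ in short sentences.** A Presburger sentence is *short* if its numbers of quantifiers and inequalities are fixed. Without counting, short sentences capture the levels of the polynomial hierarchy [14]. We show that short sentences with $\ell+2$ threshold quantifiers, each binding one variable, are complete for the $\ell$-th level of the counting hierarchy (Theorem 11). In particular, two variables can be handled in polynomial time, whereas three give a PP-complete problem.

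**Key techniques.** The reductions in [7] and [15] spend new edges or new dimensions on each summand of the function they encode. We store arbitrarily many summands in the position of one line.

By Hermite's identity, the integer points below a line of slope $P/Q$, counted over $Q$ consecutive columns, respond to a vertical shift like a single floor function. On shifts by multiples of $1/M$, that function depends only on $Q\bmod M$ and on a phase, up to an affine term. We choose the continued fraction of a slope so that the denominators of its convergents have prescribed residues, and we choose an offset that has a prescribed phase at every scale. Each convergent governs its own range of columns, and the contributions add up. Two further edges cancel the affine term.

We borrow two ideas. Splitting a sum of floors into blocks whose lengths are convergent denominators goes back to Ostrowski [16]. Prescribing convergents modulo $M$ through the partial quotients is how Nguyen and Pak [14] put arithmetic progressions into short sentences. They reach the convergents through an additional quantifier alternation, whereas we read them by counting.

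**Further related work.** The ordinary Frobenius problem is NP-hard when the number of coins is unbounded [17]. For three coins it is solved by variants of the Euclidean algorithm [8]. Our result rules out, unless P = NP, any extension of these algorithms that is polynomial in $\log k$. Encoding Boolean formulae by residue classes is due to Stockmeyer and Meyer [18]. Our algorithm for unary thresholds rests, like that of [1], on the projection theorem of Barvinok and Woods [3]. Its averaging step is a variant of the parity argument behind Doignon's theorem [6].

## 2 Coins, floor sums and threshold quantifiers

**General notation.** We put $[n]=\{0,\dots,n-1\}$ and write $\#A$ for the cardinality of $A$. The notation $a\equiv_m b$ means that $m$ divides $a-b$, and $\mathbf 1(E)$ is the indicator of a condition $E$. Numbers are in binary unless stated otherwise, and polytopes are rational. For decision problems we use polynomial-time many-one reductions. For function problems we use polynomial-time reductions with one query, as in [12].

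**Coins.** *Coins* are $n\ge2$ positive integers $a_1,\dots,a_n$ with greatest common divisor 1. For $t\in\mathbb Z$, let

$$D(t)=\#\{y\in\mathbb N^n : a_1y_1+\dots+a_ny_n=t\}.$$

For $k\ge1$, a *$k$-gap* is a number $t\in\mathbb N$ with $D(t)<k$. The *$k$-Frobenius number* is the largest integer $t$ with $D(t)<k$. For two coins it equals $ka_1a_2-a_1-a_2$ [4].

Let $a=\max_i a_i$. It is classical that every $t\ge a^2$ has a representation, and $(k-1)a_1a_2$ has at least $k$ of them. Hence every $k$-gap is smaller than $ka^2$.

**Floor sums.** A *floor sum* with modulus $M\ge2$ is a function $f\colon\mathbb Z\to\mathbb Z$ presented as

$$f(x)=\sum_{j=1}^{s}w_j\left\lfloor\frac{u_jx+e_j}{M}\right\rfloor,\qquad w_j,u_j,e_j\in\mathbb Z .$$

It is *balanced* if $\sum_j w_ju_j=0$, which holds exactly when $f$ has period $M$. It is *positive* if $s\ge1$ and all $w_j\ge1$. Every floor sum can be rewritten as a positive one, since $-\lfloor a/M\rfloor=\lfloor (M-1-a)/M\rfloor$ for $a\in\mathbb Z$. If $m$ divides $M$, then

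$$\mathbf 1(x\equiv_m r)=\left\lfloor\frac{x-r}{m}\right\rfloor-\left\lfloor\frac{x-r-1}{m}\right\rfloor \tag{2}$$

is a floor sum with modulus $M$.

**Lemma 1.** *Let $P$ and $Q\ge1$ be coprime, and let $Y$ consist of $wQ$ consecutive integers. Then $\sum_{y\in Y}\lfloor\xi+Py/Q\rfloor-w\lfloor Q\xi\rfloor$ does not depend on $\xi\in\mathbb R$.*

*Proof.* Each remainder of $Py$ modulo $Q$ occurs $w$ times. Take the integers $\lfloor Py/Q\rfloor$ out of the sum and apply Hermite's identity $\sum_{i\in[Q]}\lfloor\xi+i/Q\rfloor=\lfloor Q\xi\rfloor$. ∎

**Threshold sentences.** For $k\in\mathbb Z$, the formula $\exists^{\ge k}y\,\varphi$ holds if at least $k$ integers $y$ satisfy $\varphi$. A *threshold sentence* consists of a prefix of such quantifiers, each possibly negated, followed by a Boolean combination of linear inequalities with integer coefficients. The quantifiers $\exists$ and $\forall$ are special cases.

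**The counting hierarchy.** Let $\mathrm C_0\mathrm P=\mathrm P$. A language belongs to $\mathrm C_{\ell+1}\mathrm P$ if it is obtained from one in $\mathrm C_\ell\mathrm P$ by a majority quantifier over strings of polynomial length. Thus $\mathrm C_1\mathrm P=\mathrm{PP}$. Each level is closed under complement, and the majority can be replaced by any polynomial-time computable threshold [19, 20].

**Counting in fixed dimension.** We use two known algorithms.

- *Barvinok's theorem* [2]. In fixed dimension, the integer points of a polytope can be counted in polynomial time.
- *The Barvinok–Woods theorem* [3, Theorem 1.7 and Sections 2–3]. Take a fixed number of sets, each a coordinate projection of the integer points of a polytope of fixed dimension. The cardinality of any set formed from them by unions, intersections and differences can be computed in polynomial time.

## 3 A procedure for turning a floor sum into three coins

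For a floor sum $f$ with modulus $M$, let $\|f\|=\max_{x\in[M]}|f(x)|$. This section establishes the following theorem.

**Theorem 2.** *Given a floor sum $f$ with modulus $M$, one can compute in polynomial time three pairwise coprime coins and integers $T\ge1$ and $K$ such that*

1. *$D(T+x)=K+f(x)$ for all $x\in[M]$,*
2. *$D(t)<K-\|f\|$ for all $t<T$, and*
3. *$D(t)>K+\|f\|$ for all $t\ge T+M$.*

Since $M$ is in binary, the window on which $D$ is prescribed can be exponentially long. The procedure has five steps. The claims that accompany them are proved in Appendix A.

**Step I: Tilt and balance the function.** We subtract a steep linear function, which Step V will restore.

- Let $J=1+\sum_j|w_j|(|u_j|+|e_j|+1)$, so that $J>\|f\|$.
- Let $g(x)=f(x)-Jx-\big(\sum_j w_ju_j-JM\big)\lfloor x/M\rfloor$.
- Rewrite $g$ as a positive floor sum, using $x=\lfloor Mx/M\rfloor$.

Then $g$ is balanced, and $g(x)=f(x)-Jx$ for $x\in[M]$. From here on, $s,w_j,u_j,e_j$ denote the data of $g$.

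Later we shall also run the next steps on their own. Steps II and III apply to every positive floor sum $g$, and Step IV to every positive balanced one.

**Step II: Choose a slope.** Each summand of $g$ is given its own convergent.

- Let $W=\sum_j w_j$, $B=2M(W+5)$ and $u_0=0$.
- For $1\le j\le s$, let $c_{2j}=B$, and let $c_{2j-1}\in\{1,\dots,M\}$ be congruent to $u_{j-1}-u_j$ modulo $M$.
- Let $\theta=p/q$ be the continued fraction $[4;c_1,\dots,c_{2s}]$, and let $P_j/Q_j=[4;c_1,\dots,c_{2j-1}]$ for $1\le j\le s$. All fractions are in lowest terms. Put $Q_{s+1}=q$.

**Claim 3.** *We have $q\equiv_M1$ and, for $1\le j\le s$,*

$$Q_j\equiv_M-u_j,\qquad Q_{j+1}\ge BQ_j,\qquad \left|\theta-\frac{P_j}{Q_j}\right|\le\frac1{BQ_j^2}.$$

**Step III: Choose an offset and a length.** The offset stores the constants $e_j$, one at each scale. The length stores the weights $w_j$.

- Let $\gamma_0=0$. For $1\le j\le s$, let $\gamma_j$ be the least number $\ge\gamma_{j-1}$ such that $Q_j\gamma_j-\frac{2e_j+1}{2M}$ is an integer.
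- Let $h=\lceil q\gamma_s\rceil$ and $\gamma=h/q$.
- Let $N=\sum_j w_jQ_j$ and $C=\sum_j w_j(Q_j+u_j)/M$. By Claim 3, $C$ is an integer.

For $x\in\mathbb Z$ and $\eta\in\mathbb R$, define

$$S(x,\eta)=\sum_{y\in[N]}\left\lfloor\theta y+\gamma-\frac xM+\eta\right\rfloor .$$

Call $\eta$ *small* if $-1/q\le\eta\le2/q$. The next claim is the central one. It says that a single line carries all of $g$, and still does after a small perturbation.

**Claim 4.** *We have $1/q\le\gamma<2$. There is a constant $S_0$ such that $S(x,\eta)=S_0+g(x)-Cx$ for all $x\in\mathbb Z$ and all small $\eta$.*

**Step IV: Close the triangle.** An edge of slope $1/M$ removes the term $Cx$.

- Let $\Delta(x,\eta)=\Big\{(y,z)\in\mathbb Z^2:\ y<N,\ \ \dfrac{y-x}{M}<z\le\theta y+\gamma-\dfrac xM+\eta\Big\}$.
- Let $K_0=\#\Delta(0,0)-g(0)$.

**Claim 5.** *If $g$ is balanced, then $N=CM$, and $\#\Delta(x,\eta)=K_0+g(x)$ for all $x\in\mathbb Z$ and all small $\eta$.*

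**Step V: Read off the coins and isolate the window.** The slacks in the three inequalities of Step IV satisfy one linear equation. Its coefficients are our coins.

- Let $b=pM-q$. The coins are $M$, $q$ and $b$.
- Let $T_0=Mh-q+b(N-1)$ and $T=T_0+JMqb$.
- Let $K=D(T)-f(0)$.

**Claim 6.** *The coins are positive and pairwise coprime, $T_0\ge M$, and $D(T_0+x)=K_0+g(x)$ for all integers $x$ with $-M\le x\le2M$.*

**Claim 7.** *$D(T+x)=K+g(x)+Jx$ for all integers $x$ with $-M\le x\le2M$.*

*Proof of Theorem 2.* Item 1 follows from Claim 7 and Step I. Since $g$ has period $M$, Claim 7 also gives

$$D(T+x\pm M)=K+f(x)\pm JM\qquad(x\in[M]).$$

We have $JM>2\|f\|$, so items 2 and 3 hold on the two windows of length $M$ adjacent to $T+[M]$. Because $M$ is a coin, $D(t+M)\ge D(t)$ for every $t\in\mathbb Z$. This extends both items to all remaining $t$.

Finally, $q\le(B+1)^{2s}$, so every number computed has polynomial length. The values $K_0$ and $K$ are obtained by Barvinok's theorem. ∎

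As an illustration of Claim 6, take $M=2$ and $g(x)=\lfloor\frac{x+1}2\rfloor+\lfloor\frac{1-x}2\rfloor=x\bmod 2$. We get $\theta=[4;1,28,2,28]$, $N=60$ and $h=1275$. The coins are $2$, $1681$ and $15015$, and $D$ alternates between two consecutive values around $T_0=886754$.

## 4 Main results and roadmap

**Reach of the procedure.** By (2), every finite sequence of integers is the list of initial values of a floor sum. Theorem 2 therefore realises any such sequence, up to an additive constant, as consecutive values of $D$ for three coins of polynomial length. The corresponding result of [15] uses a polytope whose dimension is logarithmic in the length of the sequence. For hardness we need sequences that are described succinctly.

Let $\psi$ be a Boolean formula in conjunctive normal form (CNF) with $n\ge1$ variables. Let $m_i$ be the $i$-th power of the $i$-th prime, and put

$$M=m_1\cdots m_n,\qquad \operatorname{code}(\alpha)=\sum_{i=1}^n\alpha_i\frac M{m_i}\quad\text{for }\alpha\in\{0,1\}^n .$$

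**Lemma 8.** *The map $\operatorname{code}$ is strictly increasing from $\{0,1\}^n$, ordered lexicographically, to $[M]$. One can compute in polynomial time an integer combination $f_\psi$ of functions $\mathbf 1(x\equiv_m r)$, with $m$ dividing $M$, such that $f_\psi\ge0$ and*

$$f_\psi(x)=0\iff x\equiv_M\operatorname{code}(\alpha)\text{ for some }\alpha\text{ satisfying }\psi .$$

The proof is in Appendix B. By (2), $f_\psi$ is a balanced floor sum.

**Hardness for three coins.** We can now prove our main theorem.

**Theorem 9.** *Fix a number of coins that is at least three. Let the input consist of the coins and of $k$, all in binary.*

1. *Computing the $k$-Frobenius number is $\mathrm{FP}^{\mathrm{NP}}$-complete. Deciding whether it is at least a given integer is NP-complete.*
2. *Counting the $k$-gaps is #P-complete.*
3. *Deciding whether some integer has exactly $k$ representations is NP-complete.*

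*Proof.* By Barvinok's theorem, $D$ is computable in polynomial time. By Section 2, all $k$-gaps and $(k+1)$-gaps have polynomial length. This gives the upper bounds, with binary search for the first one.

For hardness, apply Theorem 2 to $f_\psi$. Note that $K>D(0)=1$. Let

$$Z=\{T+\operatorname{code}(\alpha):\alpha\text{ satisfies }\psi\}.$$

The integers with exactly $K$ representations are those in $Z$, which proves item 3.

For $k=K+1$, the set of $k$-gaps is $[T]\cup Z$. Its cardinality is $T$ plus the number of satisfying assignments, which proves item 2.

The largest $k$-gap is $T-1$ if $\psi$ is unsatisfiable. Otherwise it is $T+\operatorname{code}(\alpha)$, where $\alpha$ is the lexicographically last satisfying assignment. Computing this assignment is $\mathrm{FP}^{\mathrm{NP}}$-complete [12]. The restriction to CNF is harmless, as the auxiliary variables of the usual conversion can be placed last. This proves item 1.

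To obtain more than three coins, add coins of value at least $T+M$. They leave $D(t)$ unchanged for $t<T+M$ and cannot decrease it elsewhere. ∎

**Further results.** Sections 5, 6 and 7 prove the following three theorems, in this order.

**Theorem 10.** *Given a triangle in $\mathbb R^2$ and an integer $k$, it is NP-complete to decide whether some translate of the triangle contains at most $k$ integer points. The same holds with "at least $k$". Both problems remain NP-complete if the translations are restricted to $\lambda v$ with $\lambda\in[0,1]$, for a given vector $v$.*

**Theorem 11.** *Fix $\ell\ge1$ and $I\ge2\ell+4$. Deciding threshold sentences with $\ell+2$ quantifiers and at most $I$ inequalities is $\mathrm C_\ell\mathrm P$-complete. Hardness holds for negation-free sentences whose quantifier-free part is a conjunction. With two quantifiers and any fixed number of inequalities, the problem is in P.*

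**Theorem 12.** *Fix $n,d,m\ge1$. Let the input consist of a polytope $X\subseteq\mathbb R^n$, an affine map $\beta\colon\mathbb Z^n\to\mathbb Z^m$, a matrix $A\in\mathbb Z^{m\times d}$ for which $Ay\le0$ implies $y=0$, and $k\ge1$ in unary. The number of $x\in X\cap\mathbb Z^n$ for which $Ay\le\beta(x)$ has fewer than $k$ integer solutions can be computed in polynomial time.*

*In particular, for a fixed number of coins and $k$ in unary, the $k$-Frobenius number and the number of $k$-gaps can be computed in polynomial time.*

## 5 Translating a triangle

Run Steps II–IV on $g=f_\psi$, written as a positive floor sum. By Claim 5, $\psi$ is unsatisfiable if and only if

$$\forall x\in[M]\ \ \exists^{\ge K_0+1}(y,z):\ (y,z)\in\Delta(x,0).$$

Hence the threshold version of (1) is coNP-complete for $n=1$, $d=2$ and three inequalities. Membership in coNP follows from Barvinok's theorem. For $d=1$ the problem is in P by Kannan's theorem, since there are at least $k\ge1$ solutions exactly when $y$ and $y+k-1$ are both solutions for some $y$.

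For Theorem 10 we must also control the translates by real vectors. We show that none of them improves on those covered by Claim 5.

### Proof of Theorem 10

*Membership.* Write the triangle as $Ay\le a$ with $A$ integral. The integer points of its translate by $\omega$ are determined by the vector $\lfloor a+A\omega\rfloor$. We may assume that $\omega$ lies in $[0,1]^2$ or, in the restricted problem, on the given segment. Guess the vector, check by linear programming that some admissible $\omega$ attains it, and count by Barvinok's theorem.

*Hardness.* Run Steps II–IV on a positive balanced $g$, and consider the triangles

$$\Delta^-=\Big\{y\le N,\ \ \frac yM\le z\le\theta y+\gamma\Big\},\qquad \Delta^+=\Big\{y\le N-1,\ \ \frac{y+1}M\le z\le\theta y+\gamma\Big\}.$$

Write a translation vector as $(\mu,\ \mu/M-\lambda)$. It moves the vertical edge by $\mu$, lowers the bottom line by $\lambda$, and lowers the top line by $\lambda+\mu(\theta-1/M)$. Since integer translations preserve the count, we may confine $\mu$ to any half-open interval of length 1. For an integer $x$ specified below, put

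$$\eta=\frac xM-\lambda-\mu\Big(\theta-\frac1M\Big).$$

Note that the set $\Delta(x,\eta)$ grows with $\eta$.

For $\Delta^-$, take $\mu\in[-1,0)$ and $x=\lfloor M\lambda\rfloor+1$. The integer points of the translate form exactly the set $\Delta(x,\eta)$, and $\eta>0$. By Claim 5 there are at least $K_0+g(x)$ of them. Equality holds for $\mu=-1/p$ and $\lambda=x/M-1/q$, because then $\eta<2/q$. This choice of $\lambda$ is consistent with $x$, as $q>M$. So the minimum over all translates is $K_0+\min g$. By periodicity of $g$, it is attained with $\mu=-1/p$ and $\lambda\in[0,1]$.

For $\Delta^+$, take $\mu\in[0,1)$ and $x=\lfloor M\lambda\rfloor$. The integer points again form $\Delta(x,\eta)$, now with $\eta\le0$. There are at most $K_0+g(x)$ of them, with equality for $\mu=0$ and $\lambda=x/M$. So the maximum is $K_0+\max g$, and it is attained with $\mu=0$ and $\lambda\in[0,1]$.

Use $g=f_\psi$ for $\Delta^-$ and $g=-f_\psi$ for $\Delta^+$, and let $k=K_0$. In either case the answer is positive exactly when $\psi$ is satisfiable. For the restricted problems, fix $\mu$ at the value just found and let $v=(0,-1)$. ∎

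**Simplices and dilations.** Taking pyramids of height $1/2$ over the triangle carries the restricted problems to simplices of every fixed dimension $d\ge2$.

For dilations, take three coins and an integer vector $y_0$ with $a\cdot y_0=1$, where $a$ is the vector of coins. Express the triangle $\{y\in\mathbb R_{\ge0}^3:a\cdot y=1\}-y_0$ in a basis of the lattice $\{y\in\mathbb Z^3:a\cdot y=0\}$. The result is a triangle in $\mathbb R^2$ whose $t$-th dilate has $D(t)$ integer points. By Theorem 9, it is NP-hard to find the last integer dilate of a triangle that has fewer than $k$ integer points. This is the *$k$-Ehrhart threshold problem* of [15].

## 6 Deciding short sentences with threshold quantifiers

The previous section counts pairs. To count values of a single variable, we replace the triangle by a strip so thin that each column contains at most one integer point.

**Lemma 13.** *Let $f$ be an integer combination of functions $\mathbf 1(x\equiv_m r)$ whose moduli divide $M\ge2$. One can compute in polynomial time an integer $C$ and a conjunction $\chi(x,y,z)$ of four linear inequalities such that*

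$$\#\{y\in\mathbb Z:\exists z\,\chi(x,y,z)\}=C-f(x)\qquad\text{for all }x\in\mathbb Z .$$

*If $f\ge0$, then $C\ge1$.*

*Proof.* Replace each $\mathbf 1(x\equiv_m r)$ in $f$ by $\lfloor(x-r-1)/m\rfloor$. By (2), the resulting floor sum $g$ satisfies $g(x+1)-g(x)=f(x)$. Make it positive and run Steps II and III. Let $\chi$ be

$$0\le y<N\ \wedge\ \theta y+\gamma-\frac{x+1}M<z\le\theta y+\gamma-\frac xM,$$

with denominators cleared. Each $y$ admits at most one $z$. The number of suitable $y$ is thus $S(x,0)-S(x+1,0)$, which is $C-f(x)$ by Claim 4.

Over $x\in[M]$ these numbers add up to $S(0,0)-S(M,0)=N\ge1$. One of them is therefore positive, which gives the last assertion. ∎

For the upper bound we use the growth estimates of Chistikov, Haase and Mansutti. Say that a Boolean combination of inequalities and congruences is *$(H,R)$-bounded*, for $H\ge1$ and $R\ge2$, if:

- its inequalities have at most $H$ distinct homogeneous parts;
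- their coefficients and constants are at most $R$ in absolute value;
- the least common multiple of its moduli is at most $R$.

**Lemma 14** ([5, Section 5 and Appendix C]). *If $\varphi$ is $(H,R)$-bounded and $k\le R$, then $\exists^{\ge k}y\,\varphi$ is equivalent to an $(O(H^2),R^{O(H)})$-bounded formula.*

Appendix C derives the upper bounds of Theorem 11 from this lemma.

### Proof of hardness in Theorem 11

Deciding sentences

$$\exists^{\ge k_1}\alpha^{(1)}\cdots\exists^{\ge k_\ell}\alpha^{(\ell)}\ \psi \tag{3}$$

is $\mathrm C_\ell\mathrm P$-complete, where the $\alpha^{(j)}$ are blocks of Boolean variables and all $k_j\ge1$ [20]. We may take $\psi$ in CNF, because the auxiliary variables of the conversion are uniquely determined and can join the last block.

Let $M_j$ be the product of the $m_i$ over the variables of block $j$. The *block code* of an assignment to this block is $\sum_i\alpha_iM_j/m_i\in[M_j]$, the sum being over the same variables. By the Chinese remainder theorem, the term

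$$t(x_1,\dots,x_\ell)=\sum_{j=1}^\ell\frac M{M_j}x_j$$

induces a bijection from $[M_1]\times\dots\times[M_\ell]$ to the residues modulo $M$. It sends the block codes of $\alpha$ to $\operatorname{code}(\alpha)$.

Apply Lemma 13 to $f_\psi$ and form the sentence

$$\exists^{\ge k_1}x_1\cdots\exists^{\ge k_\ell}x_\ell\ \exists^{\ge C}y\ \exists z\ \Big(\bigwedge_{j=1}^\ell0\le x_j<M_j\ \wedge\ \chi\big(t(x_1,\dots,x_\ell),y,z\big)\Big). \tag{4}$$

It has $\ell+2$ quantifiers and $2\ell+4$ inequalities. Since $C\ge1$, the part beginning with $\exists^{\ge C}y$ holds exactly when all $x_j\in[M_j]$ and $f_\psi(t)=0$. By Lemma 8, this says that the $x_j$ are the block codes of a satisfying assignment. Since all $k_j\ge1$, a value of $x_j$ that is not a block code is never a witness. Hence (4) is equivalent to (3). ∎

## 7 Thresholds given in unary

We use the notation of Theorem 12. Let $Y_x=\{y\in\mathbb Z^d:Ay\le\beta(x)\}$, and let $\sigma(x,y)=\beta(x)-Ay$ be the vector of slacks. Naming $k$ solutions would take $kd$ variables. We show that, when $Y_x$ is small, a bounded number of its elements determine all the others through short explicit lists of differences.

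For $\rho\in[m]^d$, let $Y_{x,\rho}=Y_x\cap(\rho+m\mathbb Z^d)$. If this set is non-empty, its *scale* is the unique vector $\tau$ with entries in $\{2^j-1:j\in\mathbb N\}$ such that

$$\tau_i/2\ \le\ \max_{y\in Y_{x,\rho}}\sigma_i(x,y)\ \le\ \tau_i\qquad(1\le i\le m).$$

Let $G(\tau)=\{v\in\mathbb Z^d:|(Av)_i|\le\tau_i\text{ for all }i\}$. This set is finite, because $A$ has rank $d$.

**Lemma 15.** *If $Y_{x,\rho}$ has scale $\tau$, then $\#G(\tau)\le(4m)^m\cdot\#Y_x$.*

*Proof.* For $1\le i\le m$, let $y^{(i)}$ maximise $\sigma_i(x,\cdot)$ on $Y_{x,\rho}$. These $m$ points are congruent modulo $m$, so their average $\bar y$ is integral. As all their slacks are non-negative, $\sigma_i(x,\bar y)\ge\tau_i/(2m)$ for every $i$.

Cover each interval $[-\tau_i,\tau_i]$ by $4m$ closed intervals of length $\tau_i/(2m)$. Some set $V\subseteq G(\tau)$ with at least $\#G(\tau)/(4m)^m$ elements is mapped by $A$ into a single product of these intervals. Fix $v_0\in V$. For every $v\in V$ we have $|(A(v-v_0))_i|\le\tau_i/(2m)$ for all $i$, and so $\bar y+v-v_0\in Y_x$. ∎

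### Proof of Theorem 12

The pairs $(x,y)$ with $x\in X$ and $Ay\le\beta(x)$ form a polytope. All relevant coordinates and slacks therefore have polynomial length.

The *profile* of $x$ records, for each of the $m^d$ classes $\rho$, either that $Y_{x,\rho}$ is empty or what its scale $\tau_\rho$ is. There are polynomially many candidate profiles. We treat each as follows.

- Compute the numbers $\#G(\tau_\rho)$ by Barvinok's theorem. If one of them is at least $(4m)^mk$, discard the profile. By Lemma 15, every $x$ with this profile has $\#Y_x\ge k$.
- Otherwise, list the sets $G(\tau_\rho)$. Each has $O(k)$ elements, which are found in polynomial time by counting and bisection.
- For each non-empty class, let $y_\rho$ denote the lexicographically least element of $Y_{x,\rho}$. Any two elements of $Y_{x,\rho}$ differ by a vector in $G(\tau_\rho)$, so
$$\#Y_x=\sum_\rho\#\{v\in G(\tau_\rho)\cap m\mathbb Z^d:\ Av\le\sigma(x,y_\rho)\}.$$
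- For each $\rho$ and $i$, the values $(Av)_i$ with $v\in G(\tau_\rho)$ cut $\mathbb Z$ into $O(k)$ intervals. The sum above depends only on which interval contains each $\sigma_i(x,y_\rho)$. Enumerate the polynomially many choices of intervals, and keep those for which the sum is below $k$.
- For each choice kept, count the integer tuples $(x,(y_\rho)_\rho)$ such that $x\in X$ has the given profile, each $y_\rho$ is the least element of $Y_{x,\rho}$, and the slacks lie in the chosen intervals.

The condition in the last item is a Boolean combination of a bounded number of statements. Each statement is $x\in X$, a linear inequality, or one of the following:

- $y_\rho\in Y_{x,\rho}$;
- some $y\in Y_{x,\rho}$ has $\sigma_i(x,y)$ at least a given constant;
- some $y\in Y_{x,\rho}$ agrees with $y_\rho$ before coordinate $j$ and is smaller in coordinate $j$.

After we add the polynomial-length bounds on all coordinates, each statement defines a projection of the integer points of a polytope of fixed dimension. The Barvinok–Woods theorem thus performs the count in polynomial time. Every $x$ determines its profile, its points $y_\rho$ and its intervals. Hence the sum of all the counts is the number of $x$ with $\#Y_x<k$.

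For coins, apply this to the system $y\ge0$, $a_1y_1+\dots+a_ny_n=x$, with $X$ an interval below the bound $ka^2$ of Section 2. This counts the $k$-gaps in any such interval, and binary search finds the largest one. ∎

## 8 Conclusion

Binary thresholds do not change the complexity of full Presburger arithmetic, but they do change that of its smallest fragments. With a fixed number of inequalities, the threshold version of Kannan's problem can be solved in polynomial time if one variable is counted or if the threshold is in unary. It is coNP-complete once two variables are counted against a binary threshold. For the $k$-Frobenius problem, the same boundary lies between two and three coins.

Two questions remain. First, the exponent in Theorem 12 depends on the number of inequalities, and we do not know whether this dependence can be removed. Second, our reductions distinguish the value $0$ of $f_\psi$ from all its positive values, which a counting quantifier with a fixed modulus cannot do directly. We leave the complexity of short sentences with such quantifiers open.

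## A Missing proofs from Section 3

**Proof of Claim 3.** Let $q_i$ be the denominator of $[4;c_1,\dots,c_i]$. Then $q_{-1}=0$, $q_0=1$ and $q_i=c_iq_{i-1}+q_{i-2}$. By definition, $Q_j=q_{2j-1}$ for $j\le s$, and $q=q_{2s}$.

Since $M$ divides $B$, we have $q_{2j}\equiv_M q_{2j-2}$, so all $q_{2j}$ are congruent to 1. By induction on $j$, starting from $q_{-1}=-u_0$,

$$q_{2j-1}\equiv_M c_{2j-1}+q_{2j-3}\equiv_M(u_{j-1}-u_j)-u_{j-1}=-u_j .$$

Moreover, $Q_{j+1}\ge q_{2j}\ge BQ_j$. The standard estimate for convergents now gives

$$\left|\theta-\frac{P_j}{Q_j}\right|\le\frac1{q_{2j-1}q_{2j}}\le\frac1{BQ_j^2}.\qquad∎$$

**Proof of Claim 4.** By construction, $0\le\gamma_j-\gamma_{j-1}<1/Q_j$ and $0\le\gamma-\gamma_s<1/Q_{s+1}$. The $Q_j$ grow at least by the factor $B\ge2$, so

$$0\le\gamma-\gamma_j<2/Q_{j+1}\qquad(0\le j\le s). \tag{5}$$

For $j=0$ this gives $\gamma<2$. Since $\frac{2e_1+1}{2M}$ is not an integer, $\gamma_1>0$. Hence $h\ge1$ and $\gamma\ge1/q$.

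Split $[N]$ into consecutive intervals $Y_1,\dots,Y_s$, in this order, with $\#Y_j=w_jQ_j$. Fix $j$, an element $y\in Y_j$, an integer $x$ and a small $\eta$. We compare the argument of the floor in $S(x,\eta)$ with

$$\xi=\frac{P_j}{Q_j}y+\gamma_j-\frac xM .$$

The number $2MQ_j\gamma_j$ is an odd integer, and therefore so is $2MQ_j\xi$. Thus $\xi$ is at distance at least $1/(2MQ_j)$ from every integer.

On the other hand, $0\le y<WQ_j$ and $|\eta|\le2/q\le2/(BQ_j)$. By Claim 3 and (5),

$$\left|\theta y+\gamma-\frac xM+\eta-\xi\right|\le\frac{W}{BQ_j}+\frac2{BQ_j}+\frac2{BQ_j}<\frac1{2MQ_j}.$$

The two numbers therefore have the same floor.

By Lemma 1, the interval $Y_j$ contributes to $S(x,\eta)$ a constant plus $w_j\lfloor Q_j\gamma_j-Q_jx/M\rfloor$. By the choice of $\gamma_j$, the latter term differs by a constant from

$$w_j\left\lfloor\frac{e_j+\frac12-Q_jx}{M}\right\rfloor=w_j\left\lfloor\frac{e_j-Q_jx}{M}\right\rfloor=w_j\left\lfloor\frac{u_jx+e_j}{M}\right\rfloor-w_j\,\frac{Q_j+u_j}{M}\,x .$$

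The last equality uses $Q_j\equiv_M-u_j$. None of the constants depends on $x$ or $\eta$. Summing over $j$ proves the claim. ∎

**Proof of Claim 5.** Since $\sum_jw_ju_j=0$, the definition of $C$ gives $N=CM$.

In the definition of $\Delta(x,\eta)$, the upper bound on $z$ minus the lower bound is $(\theta-1/M)y+\gamma+\eta$. For small $\eta$, Claim 4 and $\theta\ge4$ give

$$0\le\gamma+\eta\le3\le\theta-1/M .$$

The difference is therefore at most 0 for $y\le-1$ and at least 0 for $y\ge0$. Counting column by column,

$$\#\Delta(x,\eta)=S(x,\eta)-\sum_{y\in[N]}\left\lfloor\frac{y-x}M\right\rfloor .$$

By Lemma 1, with $P/Q=1/M$, $w=C$ and $\xi=-x/M$, the last sum is a constant minus $Cx$. By Claim 4, $\#\Delta(x,\eta)-g(x)$ is then constant. Its value at $x=\eta=0$ is $K_0$. ∎

**Proof of Claim 6.** We have $b=q(\theta M-1)>q$. Also $q\equiv_M1$, $b\equiv_M-1$ and $\gcd(q,b)=\gcd(q,pM)=1$, so the coins are pairwise coprime. As $N$ is a positive multiple of $M$, we have $N\ge2$. Together with $h\ge1$, this gives $T_0\ge M-q+b\ge M$.

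Let $-M\le x\le2M$. Then $\eta=x/(Mq)$ is small. For $(y,z)\in\mathbb Z^2$, define the integers

$$n_1=py-qz+h-\frac{q-1}{M}\,x,\qquad n_2=Mz-y+x-1,\qquad n_3=N-1-y .$$

The pair $(y,z)$ belongs to $\Delta(x,\eta)$ exactly when $n_1,n_2,n_3\ge0$. Expanding, with $b=pM-q$, gives

$$Mn_1+qn_2+bn_3=T_0+x. \tag{6}$$

Conversely, take any integer solution of (6) and put $y=N-1-n_3$. Modulo $M$, equation (6) reads $n_2-n_3\equiv_M x-N$, that is, $n_2\equiv_M x-y-1$. So there is a unique integer $z$ with $n_2=Mz-y+x-1$, and (6) then forces the formula for $n_1$.

Hence $\Delta(x,\eta)$ is in bijection with the representations of $T_0+x$, and Claim 5 completes the proof. ∎

**Proof of Claim 7.** Let $\Pi=Mqb$. The generating function

$$\sum_{t\ge0}D(t)\zeta^t=\frac1{(1-\zeta^M)(1-\zeta^q)(1-\zeta^b)}$$

has a triple pole at 1, with leading term $\Pi^{-1}(1-\zeta)^{-3}$. Its other poles are $\Pi$-th roots of unity, and they are simple because the coins are pairwise coprime. By partial fractions,

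$$D(t)=\frac{t^2}{2\Pi}+\delta t+\pi(t)\qquad(t\ge0)$$

for a constant $\delta$ and a function $\pi$ of period $\Pi$. Hence $D(t+J\Pi)-D(t)-Jt$ is constant for $t\ge0$.

Put $t=T_0+x$, which is non-negative by Claim 6. The same claim shows that $D(T+x)-g(x)-Jx$ is constant for $-M\le x\le2M$. Since $g(0)=f(0)$, its value at $x=0$ is $K$. ∎

## B Missing proofs from Section 4

**Proof of Lemma 8.** The $m_i$ are pairwise coprime, and $M$ has length polynomial in $n$. We have $m_1=2$ and $m_{i+1}\ge3m_i$. Hence $\sum_i1/m_i<1$ and $\sum_{j>i}1/m_j<1/m_i$, which proves the first assertion.

Modulo $m_i$, the number $\operatorname{code}(\alpha)$ is congruent to $\alpha_iM/m_i$, and $M/m_i$ is invertible. By the Chinese remainder theorem, $x$ is congruent modulo $M$ to a code if and only if, for every $i$, it is congruent modulo $m_i$ to one of the two distinct residues $0$ and $M/m_i$.

Delete the tautological clauses of $\psi$. For each remaining clause $\kappa$, let $m_\kappa$ be the product of the $m_i$ over its variables, and let $r_\kappa$ be the code of some assignment that falsifies it. Then $\alpha$ falsifies $\kappa$ if and only if $\operatorname{code}(\alpha)\equiv_{m_\kappa}r_\kappa$. Put

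$$f_\psi(x)=\sum_{i=1}^n\Big(1-\mathbf 1(x\equiv_{m_i}0)-\mathbf 1(x\equiv_{m_i}M/m_i)\Big)+\sum_\kappa\mathbf 1(x\equiv_{m_\kappa}r_\kappa),$$

where the constant 1 is $\mathbf 1(x\equiv_10)$. All summands are non-negative. The first sum vanishes exactly on the residues of codes. On these, the second sum counts the falsified clauses. ∎

## C Missing proofs from Section 6

**Proof of the upper bounds in Theorem 11.** Fix $\ell\ge0$ and $I$. Consider a threshold sentence of length $L$, with variables $x_1,\dots,x_{\ell+2}$ and thresholds $k_1,\dots,k_{\ell+2}$.

*Bounding the quantifiers.* Apply Lemma 14 a constant number of times. For some $R=2^{O(L)}$, the scope of every quantifier is equivalent to an $(O(1),R)$-bounded formula. These formulae are needed only in the analysis, and we do not compute them.

Let $X_0=1$ and $X_i=iRX_{i-1}+|k_i|R$. Suppose that $|x_1|,\dots,|x_{i-1}|\le X_{i-1}$. On each of the rays $x_i>iRX_{i-1}$ and $x_i<-iRX_{i-1}$, every inequality of the bounded formula has a constant truth value. The scope of the $i$-th quantifier is therefore periodic in $x_i$ on each ray, with period at most $R$. If a ray contains a witness, it contains at least $|k_i|$ witnesses with $|x_i|\le X_i$.

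Restricting each $x_i$ to $|x_i|\le X_i$ thus preserves the truth of the sentence. All $X_i$ have length $O(L)$.

*Evaluating the last two quantifiers.* Fix values for $x_1,\dots,x_\ell$, and call the last two variables $y$ and $z$. Add the two bounds on $z$ to the quantifier-free part.

Each inequality that involves $z$ is equivalent to $z\le\zeta_j$ or to its negation, where $\zeta_j$ is the floor of a rational affine function of $y$. Treat these at most $I+2$ floors as new integer variables, each determined uniquely from $y$ by two inequalities. Distinguish a constant number of disjoint cases, according to the ordering of the $\zeta_j$ and the truth values of the inequalities that do not involve $z$.

Within one case, the number of witnesses $z$ is a linear form in the $\zeta_j$. The innermost quantifier, negated or not, then becomes one linear inequality. So the number of witnesses $y$ with $|y|\le X_{\ell+1}$ is a sum of a constant number of integer point counts of polytopes of dimension at most $I+3$. By Barvinok's theorem, it is computable in polynomial time.

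What remains is a prefix of $\ell$ possibly negated threshold quantifiers, over numbers of length $O(L)$, in front of a polynomial-time predicate. The problem therefore lies in $\mathrm C_\ell\mathrm P$, which for $\ell=0$ is P. ∎
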